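# The Hilbert space of superspace: exact description, sharp Sobolev embeddings and negative superdimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $m>2n$, the superspace $\mathbb R^{m|2n}$ carries an inner product for which the super Laplacian and the squared radius are symmetric. Coulembier and De Bie proved that it extends to Schwartz superfunctions but not to square integrable ones. We determine its completion exactly and give a closed formula for the inner product. Continuity requires exactly $n$ derivatives and $n$ powers of decay. We find the best constants, and show that no inner product with the same symmetry requires less. For $m\le 2n$, where no such inner product exists, a Pontryagin space can replace the Hilbert space if and only if $m$ is odd. We compute its index and describe it in the same way.

## 1. Introduction

### 1.1. Setting

Fix $m,n\ge1$ and put $M=m-2n$. Let $\Lambda$ be the complex Grassmann algebra on $\xi_1,\dots,\xi_{2n}$, and let $\mathcal P=\mathbb C[x_1,\dots,x_m]\otimes\Lambda$. With $r=|x|$, put
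$$R^2=r^2+\theta^2,\qquad \theta^2=-\sum_j\xi_{2j-1}\xi_{2j},\qquad \nabla^2=\nabla_b^2+\nabla_f^2=\sum_i\partial_{x_i}^2-4\sum_j\partial_{\xi_{2j-1}}\partial_{\xi_{2j}}.$$
Let $\mathbb E=\mathbb E_b+\mathbb E_f$ be the Euler operator. The operators
$$H=\tfrac12(R^2-\nabla^2),\qquad K_\pm=-\tfrac14(R^2+\nabla^2)\pm\tfrac12\left(\mathbb E+\tfrac M2\right)$$
act on $V=\mathcal Pe^{-R^2/2}$ and satisfy $[H,K_\pm]=\pm2K_\pm$ and $[K_-,K_+]=H$. This $\mathfrak{sl}_2$-triple is the sum of a bosonic triple $H^b,K^b_\pm$ and a fermionic triple $H^f,K^f_\pm$, in which $M$ is replaced by $m$ and by $-2n$ respectively.

The standard inner product on $L^2(\mathbb R^m)\otimes\Lambda$ is
$$\langle f,g\rangle_1=(2\pi)^{-n}\sum_I2^{|I|}\int f_I\overline{g_I}\,dx,\qquad f=\sum_If_I\xi_I .$$
It makes $H$ symmetric, but not $R^2$ or $\nabla^2$. Call a Hermitian form on $V$ **admissible** if it is nondegenerate and makes $R^2$ and $\nabla^2$ symmetric.

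For $\sigma\in\mathbb R$, let $Q^\sigma\subset\mathcal S'(\mathbb R^m)\otimes\Lambda$ be the Hermite–Sobolev space with norm $\|(H+n)^{\sigma/2}f\|_1$. For $\sigma_1,\sigma_2\ge0$, let $X^{\sigma_1,\sigma_2}$ be the space with norm
$$\|(1-\nabla_b^2)^{\sigma_1/2}f\|_1+\|(1+r^2)^{\sigma_2/2}f\|_1 .$$
It is standard that $X^{n,n}=Q^n$ and that $\bigcap_\sigma Q^\sigma=\mathcal S\otimes\Lambda$.

### 1.2. Previous results

Coulembier, De Bie and Sommen [1] proved that a positive admissible form exists if and only if $M>0$. For $M>0$ they constructed one, $\langle\cdot,\cdot\rangle_2$, for which the spherical super Hermite functions are orthonormal.

Coulembier and De Bie [2] proved that $\langle\cdot,\cdot\rangle_2$ extends continuously to $\mathcal S\otimes\Lambda$ but not to $L^2\otimes\Lambda$. They defined its completion $\mathbf L=\mathbf L_2(\mathbb R^{m|2n})$ as a space of formal Hermite series and showed that
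$$\mathcal S\otimes\Lambda\subset\mathbf L\subset\mathcal S'\otimes\Lambda .$$
In quantitative terms, their Corollary 3.5 gives $Q^{n+2}\subset\mathbf L\subset Q^{-n-2}$. The computation in their Theorem 4.1 rules out $Q^\sigma\subset\mathbf L$ for $\sigma<n$.

I know of no later improvement of these results. Later treatments of $\mathbb R^{m|2n}$, such as [3, 4], keep the topology of $L^2\otimes\Lambda$.

### 1.3. Blocks and levels

We recall the product Hermite basis from [2, §2]. Let $Y$ run through an orthonormal basis of homogeneous spherical harmonics on $\mathbb R^m$. Let $Z$ run through the orthogonal basis of fermionic harmonics fixed in [2]. A **block** is a pair $B=(Y,Z)$. Put
$$p=\deg Y,\qquad q=\deg Z\le n,\qquad N=n-q,\qquad a=\tfrac m2+p,\qquad b=a-N=\tfrac M2+p+q .$$
Using Laguerre polynomials, define
$$u_i=c\,L_i^{a-1}(r^2)\,Ye^{-r^2/2}\quad(i\ge0),\qquad v_s=c'L_s^{-N-1}(\theta^2)\,Ze^{-\theta^2/2}\quad(0\le s\le N),$$
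where $c,c'>0$ make $u_0$ and $v_0$ unit vectors. Over all blocks, the products $u_iv_s$ form a $\langle\cdot,\cdot\rangle_1$-orthogonal basis of $V$, and
$$\|u_i\|^2=\frac{(a)_i}{i!},\qquad \|v_s\|^2=\binom Ns. \tag{1}$$
Here $(z)_i$ is the rising factorial, and $z^{\underline i}$ will denote the falling factorial. Put $\hat u_i=u_i/\|u_i\|$.

The **level** $V_{B,\ell}$ is the span of the $u_{\ell-s}v_s$ with $0\le s\le\min(\ell,N)$. On it $H=b+2\ell$. We give it the weight
$$\rho=\frac{1+p+\ell}{1+p}.$$
Every $f\in\mathcal S'\otimes\Lambda$ has a unique Hermite expansion
$$f=\sum_{B,\ell}f_{B,\ell},\qquad f_{B,\ell}=\sum_sF_{B,\ell}(s)\,\hat u_{\ell-s}v_s .$$
Set $F_{B,\ell}(s)=0$ for $\ell<s\le N$, and write $\Delta F(s)=F(s+1)-F(s)$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $m$ and $n$.

### 1.4. New results

**Theorem A (exact description).** *Let $M>0$. A distribution $f\in\mathcal S'\otimes\Lambda$ belongs to $\mathbf L$ if and only if*
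$$\|f\|_*^2:=\sum_{B,\ell}\ \sum_{\nu=0}^N\rho^{2\nu-N}\,|\Delta^\nu F_{B,\ell}(0)|^2<\infty .$$
*Moreover,*
$$\|f\|_2^2\asymp\|f\|_*^2\asymp\sum_{B,\ell}\rho^{-N}\sum_{\nu=0}^N(1+p)^{-2\nu}\|\Omega^\nu f_{B,\ell}\|_1^2, \tag{2}$$
*where $\Omega=(\mathbb E_b+\frac m2)(\mathbb E_f-n)-\frac12(r^2\nabla_f^2+\theta^2\nabla_b^2)$.*

For the closed formula, let $\epsilon_0,\epsilon_1$ be the standard basis of $\mathbb C^2$. For $I\subset\{1,\dots,N\}$, let $\epsilon_I\in(\mathbb C^2)^{\otimes N}$ have $\epsilon_1$ in the positions in $I$ and $\epsilon_0$ elsewhere. By (1), the map $\iota v_s=\sum_{|I|=s}\epsilon_I$ is an isometry. For $1\le i\le N$, let
$$A_i=\begin{pmatrix}\frac12H^b+c_i&-K^b_+\\-K^b_-&\frac12H^b-c_i\end{pmatrix},\qquad c_i=i-1-\tfrac N2 .$$
The matrix acts on the $i$-th factor $\mathbb C^2$, and its entries are differential operators on $\mathbb R^m$.

**Theorem B (closed formula and best constants).** *Let $M>0$. Distinct blocks are orthogonal, and on each block*
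$$\langle f,g\rangle_2=\frac1{(b/2)_N}\,\langle f,\ \iota^*A_1A_2\cdots A_N\,\iota\,g\rangle_1 . \tag{3}$$
*For all $f\in Q^n$,*
$$(M/4)_n\,\|(H+n-1)^{-n/2}f\|_1^2\ \le\ \|f\|_2^2\ \le\ \frac{1}{(M/4)_n}\,\|(H+n-1)^{n/2}f\|_1^2 . \tag{4}$$
*Both constants are optimal.*

For example, let $n=1$ and $f=f_0+\theta^2f_1$, where $f_0,f_1$ have spherical harmonic degree $p$. Expanding (3) gives
$$\|f\|_2^2=\frac{\|\operatorname{grad}f_0-2xf_1\|_{L^2}^2-2M\operatorname{Re}\langle f_0,f_1\rangle_{L^2}}{\pi(M+2p)} .$$

**Theorem C (the exponent $n$ is unavoidable).** *Let $M>0$, and let $\|\cdot\|$ be the norm of any positive admissible form.*

1. *If $\|f\|\le C\|f\|_{X^{\sigma_1,\sigma_2}}$ on $V$, then $\sigma_1\ge n$ and $\sigma_2\ge n$.*
2. *If $\|f\|_{Q^{-\sigma}}\le C\|f\|$ on $V$, then $\sigma\ge n$.*

*Consequently, $\langle\cdot,\cdot\rangle_2$ extends continuously to $X^{\sigma_1,\sigma_2}$ if and only if $\min(\sigma_1,\sigma_2)\ge n$. Also, $\mathbf L\subset Q^{-\sigma}$ if and only if $\sigma\ge n$.*

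The *negative index* of a Hermitian form is the supremum of the dimensions of its negative definite subspaces. A *Pontryagin space* is a Hilbert space equipped with a form $\langle\cdot,\mathcal J\,\cdot\rangle$, where $\mathcal J$ is a self-adjoint involution whose $(-1)$-eigenspace is finite-dimensional.

**Theorem D (the remaining superdimensions).** *Let $M\le0$.*

1. *If $M$ is even, every admissible form has infinite negative index.*
2. *If $M$ is odd, the negative index of an admissible form is either infinite or equal to*
$$\kappa=\dim\{P\in\mathcal P:\deg P<-M/2\}.$$
3. *If $M$ is odd, there is an explicit admissible form of index $\kappa$. Its completion $\mathbf L$ is a Pontryagin space in which $R^2$ and $\nabla^2$ are essentially self-adjoint on $V$. Theorem A holds for $\mathbf L$ and its Hilbert norm. Each of the inclusions $Q^\sigma\subset\mathbf L$ and $\mathbf L\subset Q^{-\sigma}$ holds if and only if $\sigma\ge n$.*

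**Origin of the tools.** It is classical that Clebsch–Gordan coefficients of $\mathfrak{sl}_2$ are Hahn polynomials [5]. Formula (3) comes from recognizing the sign operator of [1] as a rational $R$-matrix at spectral parameter zero and applying the fusion construction of Kulish, Reshetikhin and Sklyanin [6]. Shapovalov forms combined with $R$-matrices appear in [7, §7]. The one-variable model for Theorem D(3) is the theory of Laguerre operators in indefinite inner product spaces; see Derkach [8]. The identities of this kind that we need are proved below.

## 2. The super Hermite functions in the product basis

With $u_{-1}=v_{-1}=v_{N+1}=0$, the usual Laguerre ladder relations (see [2, §2]) read
$$\begin{aligned}K^b_+u_i&=(i+1)u_{i+1},&K^b_-u_i&=(a+i-1)u_{i-1},&H^bu_i&=(a+2i)u_i,\\K^f_+v_s&=(s+1)v_{s+1},&K^f_-v_s&=(s-1-N)v_{s-1},&H^fv_s&=(2s-N)v_s.\end{aligned}\tag{5}$$

We have $R^2=H-K_+-K_-$, $-\nabla^2=H+K_++K_-$ and $[\nabla^2,R^2]=4\mathbb E+2M$. Hence a nondegenerate Hermitian form is admissible exactly when $H$ is symmetric and $K_+,K_-$ are mutually adjoint.

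If $K_-w=0$ and $Hw=\mu w$, then $K_-K_+^jw=j(\mu+j-1)K_+^{j-1}w$. So for two such vectors $w,w'$ of weights $\mu,\mu'$, every admissible form satisfies
$$(K_+^jw,K_+^{j'}w')=\delta_{jj'}\,\delta_{\mu\mu'}\,j!\,(\mu)_j\,(w,w'). \tag{6}$$

Define $J(u_iv_s)=(-1)^su_iv_s$ and $[f,g]=\langle f,Jg\rangle_1$. By (1) and (5), this indefinite form is admissible.

In the rest of this section and in Section 3, we assume only that $M\notin\{0,-2,-4,\dots\}$. Then either $b\ge\frac12$ or $b\in\frac12+\mathbb Z$, so
$$|b+i|\asymp1+p+i\qquad(i=0,1,2,\dots). \tag{7}$$

For $0\le k\le\min(\ell,N)$, put
$$P_{\ell,k}(s)=\sum_{t=0}^k\binom kt\frac{(b+k-1)_t}{N^{\underline t}}\,\frac{\binom st}{\binom\ell t},\qquad\psi_{\ell,k}=\sum_{s=0}^{\min(\ell,N)}P_{\ell,k}(s)\,u_{\ell-s}v_s. \tag{8}$$

**Lemma 1.** *The vector $\psi_{k,k}$ spans the kernel of $K_-$ in $V_{B,k}$, and*
$$P_{k,k}(s)=\frac{(a+k-s)_s}{N^{\underline s}}\quad(0\le s\le k),\qquad K_+\psi_{\ell,k}=(\ell+1)\psi_{\ell+1,k}.$$
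*For fixed $\ell$, the $\psi_{\ell,k}$ form a $[\cdot,\cdot]$-orthogonal basis of $V_{B,\ell}$. Moreover $[\psi_{\ell,k},\psi_{\ell,k}]=(-1)^kh_{\ell,k}$, where*
$$h_{\ell,k}=\frac{k!\,(\ell-k)!\,(a)_k\,(b+k-1)_k\,(b+2k)_{\ell-k}}{N^{\underline k}\,(\ell!)^2}.$$

*Proof.* By (5), $K_+$ and $K_-$ send the coefficient function $P$ of $\sum_sP(s)u_{\ell-s}v_s$ to
$$(\ell+1-s)P(s)+sP(s-1)\qquad\text{and}\qquad(a+\ell-s-1)P(s)+(s-N)P(s+1), \tag{9}$$
respectively. Put $e_{\ell,t}=\sum_s\binom stu_{\ell-s}v_s$, which is zero if $t<0$ or $t>\ell$. Then (9) gives
$$K_+e_{\ell,t}=(\ell+1-t)e_{\ell+1,t},\qquad K_-e_{\ell,t}=(b+\ell+t-1)e_{\ell-1,t}-(N-t+1)e_{\ell-1,t-1}.$$
The first identity gives the formula for $K_+\psi_{\ell,k}$. By the second, applying $K_-$ to
$$\psi_{k,k}=\sum_{t=0}^k\frac{(b+k-1)_t}{N^{\underline t}}e_{k,t}$$
gives a sum that telescopes to zero. By (9), an element of $\ker K_-\cap V_{B,k}$ is determined by $P(0)$. Solving the recursion with $P(0)=1$ gives the formula for $P_{k,k}$.

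For $t<k$, the vector $e_{k,t}$ lies in $K_+V$, so it is $[\cdot,\cdot]$-orthogonal to $\psi_{k,k}$. Since $e_{k,k}=u_0v_k$, we get
$$[\psi_{k,k},\psi_{k,k}]=\frac{(b+k-1)_k}{N^{\underline k}}(-1)^k\binom NkP_{k,k}(k)=(-1)^k\frac{(b+k-1)_k(a)_k}{N^{\underline k}\,k!}.$$
Now $\psi_{\ell,k}=\frac{k!}{\ell!}K_+^{\ell-k}\psi_{k,k}$. So (6), with $\mu=b+2k$, gives the orthogonality and the value of $h_{\ell,k}$. This value is nonzero by (7). Counting dimensions shows that the $\psi_{\ell,k}$ form a basis. ∎

Put $\Phi_{\ell,k}=|h_{\ell,k}|^{-1/2}\psi_{\ell,k}$. For fixed $B$ and $k$, we call the span of the $\Phi_{\ell,k}$, $\ell\ge k$, a **string**. It is an $\mathfrak{sl}_2$-module of lowest weight $b+2k$.

For $M>0$, the $\Phi_{\ell,k}$ are, up to sign, the orthonormal super Hermite functions $\phi_{\ell-k,k,p,q,l,t}$ of [2]. This follows from two results there.

- By [2, Lemma 2.8], $\phi_{0,k,\dots}$ is annihilated by $K_-$, and $\phi_{j,k,\dots}$ is a multiple of $K_+^j\phi_{0,k,\dots}$.
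- By [2, Lemma 3.1], $\phi_{\ell-k,k,\dots}$ lies in $V_{B,\ell}$. Its coefficients $\alpha_{k,s}$ in the orthonormal product basis are real, and the inverse matrix has $(s,k)$ entry $(-1)^{k-s}\alpha_{k,s}$.

Thus $\phi=\phi_{\ell-k,k,\dots}$ is a real multiple of $\psi_{\ell,k}$ with $[\phi,\phi]=(-1)^k$, so $\phi=\pm\Phi_{\ell,k}$.

We can therefore define $\langle\cdot,\cdot\rangle_2$, for every $M\notin\{0,-2,\dots\}$, as the positive inner product for which the $\Phi_{\ell,k}$ of all blocks are orthonormal. Let $\mathbf L$ be its completion. For $M>0$ these are the objects of [2].

Write $\Phi_{\ell,k}=\sum_sF_k(s)\hat u_{\ell-s}v_s$. For $s\le\min(\ell,N)$, (1) and Lemma 1 give
$$F_k(s)=\gamma\,\omega(s)\,P_{\ell,k}(s), \tag{10}$$
where
$$\omega(s)=\prod_{i=0}^{s-1}\Big(\frac{\ell-i}{a+\ell-1-i}\Big)^{1/2},\qquad\gamma^2=\frac{\|u_\ell\|^2}{|h_{\ell,k}|}=\binom\ell kN^{\underline k}\left|\frac{(b+\ell+k)_{N-k}}{(b+k-1)_k\,(b+2k)_{N-k}}\right|.$$
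The last equality uses $(b+2k)_{N-k}(a+k)_{\ell-k}=(b+2k)_{\ell-k}(b+\ell+k)_{N-k}$.

**Proposition 2.** *Put $\tau=(1+\ell)/(1+p+\ell)$. For $0\le k,s\le\min(\ell,N)$,*
$$|F_k(s)|^2\lesssim\rho^N\tau^{|k-s|},$$
*and the two sides are comparable if $b>0$. In every block, $\|\Phi_{\ell,k}\|_1^2\asymp\rho^N$.*

*Proof.* By (7),
$$\gamma^2\asymp(1+\ell)^k(1+p+\ell)^{N-k}(1+p)^{-N}=\rho^N\tau^k .$$
Also $\omega(s)^2\asymp\tau^s$.

The $t$-th term of $P_{\ell,k}(s)$ vanishes for $t>\min(k,s)$. Otherwise its modulus is comparable to $\big(\frac{1+p}{1+\ell}\big)^t$. The sum of the moduli is therefore comparable to $\tau^{-\min(k,s)}$. If $b>0$, all terms are nonnegative. Since $k+s-2\min(k,s)=|k-s|$, the first assertion follows from (10).

This also gives $\|\Phi_{\ell,k}\|_1^2\lesssim\rho^N$. For the lower bound, use the coefficient with $s=k$ if $b>0$. If $b<0$, then $p<n$ and $\tau\asymp1$, so we can use $F_k(0)=\gamma$. ∎

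**Remark.** Proposition 2 gives the exact order of every coefficient $\alpha_{j,k,p,q,s}=\pm\binom Ns^{1/2}F_k(s)$ of [2], where $\ell=j+k$. For fixed $p$ and $j\to\infty$, its square has order $j^{n-q}$. So the bound $|\alpha|^2\le Cj^{n-q-2s+2}p^{s-k}$, stated in Theorem 3.4 of the arXiv version of [2], fails for $s\ge2$. The rest of [2] uses only its Corollary 3.5, which follows from Proposition 2. We use neither statement.

The next lemma captures the cancellation between the coefficients.

**Lemma 3.** *For $0\le\nu\le N$ we have $|\Delta^\nu F_k(0)|\lesssim\rho^{N/2-\nu}$.*

*Proof.* If $\ell<4(a+n)$, then $\rho\asymp1$ and Proposition 2 suffices. So assume $\ell\ge4(a+n)$. Then $(1+p)/\ell\asymp\rho^{-1}$.

Call a function $g$ on $\{0,\dots,N\}$ *slow* if $|\Delta^\nu g(s)|\lesssim\rho^{-\nu}$ whenever $s+\nu\le N$. Products of slow functions are slow, by the Leibniz rule
$$\Delta^\nu(g_1g_2)(s)=\sum_{i=0}^\nu\binom\nu i\,\Delta^ig_1(s)\,\Delta^{\nu-i}g_2(s+i). \tag{11}$$
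Since $\gamma\lesssim\rho^{N/2}$, it suffices to show that $P_{\ell,k}$ and $\omega$ are slow.

In (8), the coefficient of $\binom st$ is $O(\rho^{-t})$. Also $\Delta^\nu\binom st=\binom s{t-\nu}$, which vanishes for $t<\nu$. So $P_{\ell,k}$ is slow.

Next, $\Delta\omega=\eta\,\omega$, where
$$\eta(z)=\Big(1+\frac{a-1}{\ell-z}\Big)^{-1/2}-1.$$
On the disc $|z|\le\ell/2$ we have $|a-1|/|\ell-z|\le\frac12$, so $\eta$ is holomorphic there and $|\eta|\lesssim\rho^{-1}$. As $N\le\ell/4$, Cauchy's estimates give
$$|\eta^{(i)}|\lesssim\rho^{-1}\ell^{-i}\lesssim\rho^{-1-i}\quad\text{on }[0,N],\qquad 0\le i\le N .$$
Hence $|\Delta^i\eta(s)|\lesssim\rho^{-1-i}$ for $s+i\le N$. Starting from $\omega\lesssim1$, apply (11) to $\Delta^{\nu+1}\omega=\Delta^\nu(\eta\omega)$. Induction on $\nu$ shows that $\omega$ is slow. ∎

## 3. Proof of Theorem A

We prove the theorem for all $M\notin\{0,-2,\dots\}$. The three expressions in (2) are sums over levels, so we first compare them on a single level $V_{B,\ell}$.

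**First equivalence.** Let $f,g\in V_{B,\ell}$ have coefficient functions $F,\tilde F$. Newton's formula $\Delta^\nu F(s)=\sum_i\binom si\Delta^{\nu+i}F(0)$ and the inequality $\rho\ge1$ give
$$|\Delta^\nu F(s)|\lesssim\rho^{N/2-\nu}\|f\|_*\qquad(s+\nu\le N).$$
By (1),
$$[f,g]=\sum_{s=0}^N(-1)^s\binom NsF(s)\overline{\tilde F(s)}=(-1)^N\Delta^N\big(F\overline{\tilde F}\big)(0).$$
Expand the right side by (11). In each term the powers of $\rho$ cancel, because $\rho^{N/2-i}\rho^{N/2-(N-i)}=1$. Thus
$$|[f,g]|\lesssim\|f\|_*\|g\|_* . \tag{12}$$

Write $f=\sum_kd_k\Phi_{\ell,k}$, so that $\|f\|_2^2=\sum_k|d_k|^2$. The sum has at most $n+1$ terms. Lemma 3 says that $\|\Phi_{\ell,k}\|_*\lesssim1$, so $\|f\|_*\lesssim\|f\|_2$. Conversely, Lemma 1 and (12) give
$$|d_k|=|[f,\Phi_{\ell,k}]|\lesssim\|f\|_* .$$
Hence $\|f\|_2\asymp\|f\|_*$.

**Second equivalence.** The Casimir operator $\mathcal C=H^2-2K_+K_--2K_-K_+$ acts by $\mu(\mu-2)$ on a module generated by a lowest weight vector of weight $\mu$. Substituting the definitions gives
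$$\Omega=H^bH^f-2K^b_+K^f_--2K^b_-K^f_+=\tfrac12(\mathcal C-\mathcal C^b-\mathcal C^f). \tag{13}$$
So $\Omega\Phi_{\ell,k}=\lambda_k\Phi_{\ell,k}$, where
$$2\lambda_k=(b+2k)(b+2k-2)-a(a-2)-N(N+2).$$
Since $b=a-N$, we have $|\lambda_k|\lesssim1+p$. For $k\ne k'$, (7) gives
$$|\lambda_k-\lambda_{k'}|=2|k-k'|\,|b+k+k'-1|\gtrsim1+p .$$
By Lagrange interpolation, the projection $f\mapsto d_k\Phi_{\ell,k}$ is a polynomial in $\Omega/(1+p)$ of degree at most $N$, with uniformly bounded coefficients. Therefore
$$\sum_{\nu=0}^N(1+p)^{-2\nu}\|\Omega^\nu f\|_1^2\asymp\sum_k|d_k|^2\|\Phi_{\ell,k}\|_1^2\asymp\rho^N\|f\|_2^2,$$
where the last step is Proposition 2.

**The completion.** On a level, $\sum_\nu|\Delta^\nu F(0)|^2\asymp\|f\|_1^2$. So the first equivalence gives
$$\rho^{-N}\|f\|_1^2\lesssim\|f\|_2^2\lesssim\rho^N\|f\|_1^2 .$$
Moreover $\rho^N\le(1+\ell)^n\lesssim(b+2\ell+n)^n$. Both $\mathbf L$ and $Q^{\pm n}$ are Hilbert direct sums of the levels. We therefore obtain continuous injections
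$$Q^n\subset\mathbf L\subset Q^{-n}\subset\mathcal S'\otimes\Lambda \tag{14}$$
that preserve each component $f_{B,\ell}$. Thus $\mathbf L$ consists exactly of the distributions with $\sum_{B,\ell}\|f_{B,\ell}\|_2^2<\infty$. Summing the two equivalences over all levels proves Theorem A. ∎

## 4. Proof of Theorem B

Now $M>0$, so $b>0$ and $h_{\ell,k}>0$. Define $J'\Phi_{\ell,k}=(-1)^k\Phi_{\ell,k}$. By Lemma 1,
$$\langle f,g\rangle_2=[f,J'g]=\langle f,Gg\rangle_1,\qquad G=JJ'.$$
The operator $G$ preserves each level and is positive for $\langle\cdot,\cdot\rangle_1$. Since $J$ and $J'$ are involutions,
$$G^{-1}=JGJ. \tag{15}$$
If $N=0$, then $G=1$ and (3) is trivial. Let $N\ge1$ and put $D=\iota^*A_1\cdots A_N\iota$. Formula (3) is the identity $JD=(b/2)_NJ'$.

**Step 1: $JD$ commutes with $\mathfrak{sl}_2$.** Let $\mathfrak{sl}_2$ act on $\mathbb C^2$ by
$$H=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad K_+=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad K_-=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.$$
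By (5), $\iota$ intertwines the fermionic action with the tensor product action on $(\mathbb C^2)^{\otimes N}$. So does $\iota^*$, because $H^*=H$ and $K_+^*=-K_-$ on both spaces.

Let $S_i$ be $\operatorname{diag}(1,-1)$ acting on the $i$-th factor. Then $\iota J=S_1\cdots S_N\iota$, and so
$$JD=\iota^*(S_1A_1)\cdots(S_NA_N)\iota .$$
Direct substitution gives
$$S_iA_i=c_i-\tfrac12\big(H^bH^{(i)}-2K^b_+K_-^{(i)}-2K^b_-K_+^{(i)}\big),$$
where the superscript $(i)$ denotes the action on the $i$-th factor. As in (13), the bracket is a linear combination of Casimir operators. It therefore commutes with the total action, and so does $JD$.

**Step 2: the eigenvalues.** By Step 1 and Lemma 1, $JD$ acts on the $k$-th string by a scalar $\zeta_k$. Since $P_{k,k}(0)=1$, this scalar is the coefficient of $u_k\otimes\epsilon_\emptyset$ in $A_1\cdots A_N\iota\psi_{k,k}$.

Put $T_i=\frac12H^b+c_i$. The $(\emptyset,I)$ entry of $A_1\cdots A_N$ is an ordered product whose $i$-th factor is $-K_+^b$ if $i\in I$, and $T_i$ otherwise. Since $K^b_+T_{i+1}=T_iK^b_+$, this entry equals
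$$T_1\cdots T_{N-s}\,(-K_+^b)^s,\qquad s=|I| .$$
We have $(K^b_+)^su_{k-s}=k^{\underline s}u_k$ and $T_iu_k=(\frac b2+k+i-1)u_k$. Using the formula for $P_{k,k}$ and then Vandermonde's identity, we obtain
$$\begin{aligned}\zeta_k&=\sum_{s=0}^k(-1)^s\binom ks(a+k-s)_s\,(\tfrac b2+k)_{N-s}\\&=(\tfrac b2+k)_{N-k}\sum_{s=0}^k\binom ks(1-a-k)_s\,(\tfrac b2+N)_{k-s}\\&=(\tfrac b2+k)_{N-k}\,(1-k-\tfrac b2)_k=(-1)^k(\tfrac b2)_N .\end{aligned}$$
This proves (3).

**Step 3: the inequalities.** Fix $\ell$. Each $A_i$ preserves the space with orthonormal basis $\hat u_{\ell-|I|}\otimes\epsilon_I$, $|I|\le\ell$, and this space contains $\iota V_{B,\ell}$. On it, $A_i$ is an orthogonal sum of scalars $\frac a2+c_i\in(0,a-1)$ and of matrices
$$\begin{pmatrix}\frac a2+j+c_i&-\sqrt{j(a+j-1)}\\-\sqrt{j(a+j-1)}&\frac a2+j-1-c_i\end{pmatrix},\qquad1\le j\le\ell. \tag{16}$$
The matrix (16) couples $I\not\ni i$ with $I\cup\{i\}$, where $j=\ell-|I|$. Its trace is $a+2j-1$ and its determinant is
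$$\Big(\frac{a-1}2\Big)^2-\Big(c_i+\frac12\Big)^2 .$$
The determinant is positive because $|c_i+\frac12|\le\frac{N-1}2<\frac{a-1}2$. So the matrix is positive definite, and its norm is at most its trace.

Write $E=b+2\ell$ for the eigenvalue of $H$. We have shown that $\|A_i\|\le a+2\ell-1=E+N-1$. Hence, on $V_{B,\ell}$,
$$G\le\frac{(E+N-1)^N}{(b/2)_N}\le\frac{(E+n-1)^n}{(M/4)_n}.$$
The second inequality uses $b\ge M/2$, and $E+n-1\ge M/4+i$ for $0\le i<n$. It also covers $N=0$, where the middle expression is read as $1$.

By (15), the spectrum of $G$ on each level is invariant under inversion. So $G^{-1}$ obeys the same bound. Summing over levels gives (4).

**Step 4: optimality.** Take the block $p=q=0$, where $N=n$ and $b=M/2$. For $\ell\ge n$, identify the space in Step 3 with $(\mathbb C^2)^{\otimes n}$ using the stated basis. The vector $f_\ell=\sum_s(-1)^s\hat u_{\ell-s}v_s$ then satisfies $\iota f_\ell=(\epsilon_0-\epsilon_1)^{\otimes n}$.

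By (16), as $\ell\to\infty$, the operator $A_i/(2\ell)$ tends to the orthogonal projection onto $\mathbb C(\epsilon_0-\epsilon_1)$ in the $i$-th factor. Therefore
$$\frac{\|f_\ell\|_2^2}{\|f_\ell\|_1^2}\sim\frac{(2\ell)^n}{(M/4)_n}.$$
Since $E+n-1\sim2\ell$, the upper constant in (4) is optimal. By (15), so is the lower one. ∎

## 5. Proof of Theorem C

In this section constants may also depend on the form $(\cdot,\cdot)$ and on the exponents.

Let $W$ be the string with $p=q=k=0$. Its orthonormal basis consists of the radial super Hermite functions of [2], namely
$$\Phi_{\ell,0}=\text{const}\cdot\Big(\frac{\ell!}{(M/2)_\ell}\Big)^{1/2}L_\ell^{M/2-1}(R^2)\,e^{-R^2/2}.$$
Thus $W$ consists of the superfunctions
$$h(R^2)=\sum_{j=0}^n\frac{\theta^{2j}}{j!}h^{(j)}(r^2),\qquad h\in\mathbb C[y]e^{-y/2}.$$
By Laguerre orthogonality, $\|h(R^2)\|_2$ is a constant multiple of the norm of $h$ in $\mathcal K=L^2((0,\infty),y^{M/2-1}dy)$. These functions $h$ are dense in $\mathcal K$.

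No other string has lowest weight $M/2$. So (6) gives a constant $c>0$ with
$$(f,w)=c\,[f,w]\qquad(f\in V,\ w\in W). \tag{17}$$

**Part 2.** By (17), $\|\Phi_{\ell,0}\|^2=c$ for all $\ell$. By Proposition 2, $\|\Phi_{\ell,0}\|^2_{Q^{-\sigma}}\asymp(1+\ell)^{n-\sigma}$. Hence $\sigma\ge n$.

**Part 1.** The hypothesis, (17) and the Cauchy–Schwarz inequality give
$$|[f,h(R^2)]|\le C\|f\|_{X^{\sigma_1,\sigma_2}}\|h\|_{\mathcal K} \tag{18}$$
for $f\in V$. By density, (18) holds for all $f\in\mathcal S\otimes\Lambda$.

The operator $J$ acts only on $\Lambda$ and preserves $\mathbb C[\theta^2]$. It commutes with $H^f$ and anticommutes with $K^f_\pm$, so $\theta^2J=-J\nabla_f^2$. Thus $\theta^2J1=0$, and $J1$ is a nonzero multiple of $\theta^{2n}$. For $\varphi\in C_c^\infty(1,2)$ it follows that
$$[\varphi(r^2),h(R^2)]=c'\int_1^2\varphi(y)\,\overline{h^{(n)}(y)}\,y^{m/2-1}dy,\qquad c'\ne0 .$$
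Integrate by parts $n$ times and take the supremum over $h$ with $\|h\|_{\mathcal K}=1$ in (18). This gives
$$\|\partial_y^n(y^{m/2-1}\varphi)\|_{L^2(1,2)}\le C\|\varphi(r^2)\|_{X^{\sigma_1,\sigma_2}} .$$
Take $\varphi(y)=e^{i\lambda y}\varphi_0(y)$ with $\varphi_0\ne0$ fixed, and let $\lambda\to\infty$. The left side has order $\lambda^n$ and the right side is $O(\lambda^{\sigma_1})$. Hence $\sigma_1\ge n$.

The operator $e^{i\pi H/2}$ on $V$ preserves $\|\cdot\|$, because the eigenspaces of $H$ are orthogonal. It is the Fourier transform in $x$ tensored with a unitary operator on $\Lambda$. So the hypothesis also holds with $\sigma_1$ and $\sigma_2$ interchanged, and $\sigma_2\ge n$.

The final assertions of Theorem C follow from parts 1 and 2, from (14), and from $X^{n,n}=Q^n$. Here an inclusion $\mathbf L\subset Q^{-\sigma}$ is automatically continuous, by the closed graph theorem. ∎

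## 6. Proof of Theorem D

Let $\mathcal E_d\subset V$ be the eigenspace of $H$ with eigenvalue $M/2+d$. It is spanned by the $u_iv_s$ with $2i+p+2s+q=d$. The leading terms of their polynomial factors are multiples of $r^{2i}Y\theta^{2s}Z$. By the bosonic and fermionic Fischer decompositions [2, Lemma 2.1], these form a basis of the space $\mathcal P_d$ of homogeneous polynomials of degree $d$. So $\dim\mathcal E_d=\dim\mathcal P_d$.

For any admissible form the spaces $\mathcal E_d$ are mutually orthogonal. The form is therefore nondegenerate on each of them.

**Part 1.** Let $w=e^{-R^2/2}$. By (5), $K_+^jw\ne0$ for all $j$, since its $u_jv_0$ coefficient is nonzero. If $M\le0$ is even and $j>-M/2$, then $(M/2)_j=0$. By (6), $K_+^jw$ is then a null vector in $\mathcal E_{2j}$.

A nondegenerate Hermitian space with a nonzero null vector contains a negative vector. So there are infinitely many mutually orthogonal negative vectors.

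**Part 2.** Write $M=1-2e$ with $e\ge1$. Let $W_d$ be the span of the vectors $\psi_{k,k}$, over all blocks, with $p+q+2k=d$. Put $\mu=M/2+d$. By Lemma 1 and (6),
$$V=\bigoplus_{d,j\ge0}K_+^jW_d ,$$
and this sum is orthogonal for every admissible form. For $w\in W_d$,
$$(K_+^jw,K_+^jw)=j!\,\Gamma(\mu+j)\,\frac{(w,w)}{\Gamma(\mu)} .$$
The form $(\cdot,\cdot)/\Gamma(\mu)$ is nondegenerate on $W_d$. If it has a negative vector $w$ for some $d$, then $K_+^jw$ is negative for all large $j$, and the index is infinite.

Otherwise the form is definite on each $K_+^jW_d$, with the sign of $\Gamma(\frac12-e+d+j)$. This sign is negative exactly when $e-d-j=2i+1$ for an integer $i\ge0$. The index is therefore
$$\sum_{\substack{d,i\ge0\\ d+2i\le e-1}}\dim W_d=\sum_{d\le e-1}\dim\mathcal E_d=\sum_{d<-M/2}\dim\mathcal P_d=\kappa .$$

**Part 3.** Define
$$\mathcal J\Phi_{\ell,k}=\operatorname{sgn}\Gamma(b+\ell+k)\,\Phi_{\ell,k},\qquad\{f,g\}=\langle f,\mathcal Jg\rangle_2 .$$
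On a string, put $\mu=b+2k$ and $j=\ell-k$. By Lemma 1, $[\Phi_{\ell,k},\Phi_{\ell,k}]$ equals $\operatorname{sgn}\Gamma(\mu+j)$ times a sign independent of $j$. So $\{\cdot,\cdot\}=\pm[\cdot,\cdot]$ on each string.

The strings are invariant and mutually orthogonal, so $\{\cdot,\cdot\}$ is admissible. By the count in Part 2, its index is $\kappa$. Hence $(\mathbf L,\{\cdot,\cdot\})$ is a Pontryagin space.

Essential self-adjointness of $R^2$ in this space means that $\mathcal JR^2$ is essentially self-adjoint for $\langle\cdot,\cdot\rangle_2$. On each string, $\mathcal JR^2=\mathcal J(H-K_+-K_-)$ is a real symmetric Jacobi matrix. Its off-diagonal entries satisfy $|\beta_j|=\sqrt{(j+1)|\mu+j|}$. Carleman's criterion [9, Chapter 1] states that such a matrix is essentially self-adjoint on finite sequences if $\sum_j|\beta_j|^{-1}=\infty$, which holds here. Essential self-adjointness passes to orthogonal sums. The same argument applies to $-\nabla^2=H+K_++K_-$.

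Theorem A and the inclusions (14) were proved for odd $M<0$ in Section 3. It remains to show that the exponent $n$ is sharp. Take $p=q=0$ and $\ell\ge n$, so that $\rho=1+\ell$. By Theorem A,
$$\frac{\|f\|_2^2}{\|f\|_1^2}\asymp\begin{cases}(1+\ell)^{n}&\text{if }F(s)=(-1)^s,\\(1+\ell)^{-n}&\text{if }F(s)=1.\end{cases}$$
An inclusion $Q^\sigma\subset\mathbf L$ or $\mathbf L\subset Q^{-\sigma}$ is continuous by the closed graph theorem. Letting $\ell\to\infty$ shows that either one forces $\sigma\ge n$. ∎
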